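# The optimal size of causal neural operators: a square-root law in the horizon, and saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galimberti, Kratsios and Livieri proved that causal neural operators approximate Hölder and smooth causal maps between Fréchet spaces over a finite horizon $T$. Their bound on the hypernetwork is of order at least $T^{7/2}P^3$, where $P$ is the size of one filter. We determine the optimal size. For arbitrary time-varying sequences of $C^s$ maps on $[0,1]^d$, at accuracy $\varepsilon$, it is
$$\min\{\sqrt{TN},\,N\},\qquad N=\varepsilon^{-d/s},$$
up to constants, for every $1\le T\le\infty$. For fixed window length, no recurrent architecture built from additions, multiplications and comparisons does better. We also find the exact order of the trade-off between filter size and total size. The upper bound extends to continuous maps on compact subsets of Fréchet spaces, with $N$ a covering number, and needs no Schauder basis or extension hypothesis. The law is sharp up to $N^{o(1)}$ for inputs with exponentially decaying coefficients and for systems with polynomially fading memory.

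## 1. Introduction

### 1.1 The model

Write $\sigma(u)=\max(u,0)$. The horizon is $T\in\mathbb N\cup\{\infty\}$, and $t$ ranges over the integers $1\le t\le T$. Put
$$\Psi(N,T)=\sqrt{N\min(T,N)}.$$

At time $t$ the input is a window $(x_{t-M+1},\dots,x_t)$, or the whole past. It ranges over a compact subset $K_t$ of a Fréchet space. The target is a map $f_t:K_t\to B_t$ into another Fréchet space.

Fix a sequence of continuous linear functionals $\varphi_{t,i}$ that separates the points of $K_t$, and a sequence $e_{t,i}$ with dense span in $B_t$. Schauder bases supply such sequences. The encoder and decoder are
$$\Pi x=(\varphi_{t,i}(x))_{i\le n},\qquad Iy=\sum_{i\le m}y_ie_{t,i}.$$
We suppress their dependence on $t,n,m$.

A *causal neural operator* (CNO) [5] consists of:

- a ReLU architecture $\Phi_\theta:\mathbb R^n\to\mathbb R^m$, the *filter*, with $\theta\in\mathbb R^P$ listing all its weights and biases, zero or not;
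- a ReLU *hypernetwork* $h:\mathbb R^{P+Q}\to\mathbb R^{P+Q}$;
- a linear map $L:\mathbb R^{P+Q}\to\mathbb R^P$ and an initial state $z_1$.

It computes
$$z_{t+1}=h(z_t),\qquad \theta_t=Lz_t,\qquad \hat f_t=I\circ\Phi_{\theta_t}\circ\Pi .$$
Its *size* $W$ is $P+Q$ plus the number of nonzero parameters of $h$ and $L$. As in [5], parameters are real numbers.

We measure accuracy by convex neighbourhoods $U_t$ of $0$ in $B_t$, and require
$$\hat f_t(x)-f_t(x)\in U_t\qquad(x\in K_t,\ t\le T).\tag{1}$$
Every metric ball about $0$ contains such a neighbourhood. The "causal maps of finite virtual memory" of [5] are, by definition, uniform limits on each finite horizon of sequences of continuous window maps $f_t$. So it suffices to treat such sequences.

### 1.2 Previous results

**Causal operators.** Theorem 2 of [5] builds on Acciaio, Kratsios and Pammer [1]. It assumes that $T$ is finite, that the spaces have Schauder bases, and that each $f_t$ has a global Hölder or smooth extension. Its filters approximate on a full cube of coordinates. Its bound on the hypernetwork is of order at least $T^{7/2}(P+Q)^3$. (Corollary 1 of [5] states a $\sqrt T$ dependence for input sets of diameter $O(\varepsilon)$, but the estimate displayed in its proof again grows at least like $T^{7/2}$.) No lower bound for the causal class is given.

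**One time step.** For the unit ball of $C^s([0,1]^d)$, the optimal number of ReLU parameters is of order $\varepsilon^{-d/2s}$. See Yarotsky [20], Yarotsky and Zhevnerchuk [21], Lu, Shen, Yang and Zhang [12, 15], and Siegel [16]. The corresponding memorization results are in [18, 22]. The paper [23] gives sharp static rates when the weights are affine in a latent vector. In infinite dimensions, Lanthaler and Stuart [10] and Lanthaler [9] prove exponential lower bounds. Liu and Shen [11] obtain matching bounds at fixed depth for Hölder maps with fixed finite-dimensional factors.

**Recurrent networks.** Jiao, Wang and Yan [7] obtain nearly optimal rates in $\varepsilon$ at fixed sequence length. Pan, Hutter and Bölcskei [14] prove metric-entropy optimality, measured in bits, for time-invariant fading-memory systems. The standard VC bound for a recurrent circuit of size $W$ run for $T$ steps is $O(W^2T)$ [6, 8]. Applied to $NT$ shattered inputs, it gives only $W\gtrsim\sqrt N$, with no growth in $T$.

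### 1.3 What is new

For sequences in the unit ball of $C^s([0,1]^d)$, with $N=\varepsilon^{-d/s}$, the bounds compare as follows.

| | Size | Horizon |
|---|---|---|
| Bound of [5], even given optimal filters | $T^{7/2}N^{3/2}$ | finite |
| Storing $T$ optimal static networks | $T\sqrt N$ | finite |
| VC lower bound | $\sqrt N$ | any |
| **This paper, upper and lower bound** | $\min\{\sqrt{TN},N\}$ | any, including $\infty$ |

On a cube, the upper bound $\sqrt{TN}$ is what static bit extraction suggests. To my knowledge, the following are new:

- the matching lower bound, which holds for general recurrent circuits;
- the saturation at $T\asymp N$, and the optimal size for $T=\infty$;
- the sharp trade-off between filter size and total size;
- the corresponding infinite-dimensional bounds.

In particular, the doubled approximation rate of very deep networks is lost over long horizons, and no further cost is incurred after that.

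## 2. Results

Let $\mathcal C^s_n$ be the set of functions on $[0,1]^n$ whose derivatives of order at most $k=\lceil s\rceil-1$ are bounded by $1$, and whose derivatives of order $k$ are $(s-k)$-Hölder with constant $1$. Put $G_\ell=2^{-\ell}\mathbb Z\cap[-2^\ell,2^\ell)$.

**Theorem 1 (upper bound).** Let $T\le\infty$. Assume (a) or (b).

**(a) General case.** There are positive integers $n,m,\ell,N$ and $\delta>0$ such that, for every $t\le T$:

- **(H1)** if $x,x'\in K_t$ and $|\Pi x-\Pi x'|_\infty\le\delta$, then $f_t(x')-f_t(x)\in\frac12U_t$;
- **(H2)** for each $x\in K_t$ there is $y\in G_\ell^m$ with $Iy-f_t(x)\in\frac12U_t$;
- **(H3)** $\Pi K_t$ lies in $[-2^\ell\delta,2^\ell\delta]^n$ and is covered by $N$ axis-parallel cubes of side $\delta/(5n)$.

Put $D=(n+m)\ell$, $H=D^2N$ and $\kappa=D^5$.

**(b) Smooth case.** There are $n,m$, numbers $s,\Lambda>0$ and $\eta\in(0,\frac12]$, an affine map $A$ with $A\Pi K_t\subset[0,1]^n$, and maps $g_t\in(\mathcal C_n^s)^m$ such that, for all $t\le T$ and $x\in K_t$,
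$$|y-g_t(A\Pi x)|_\infty\le\eta\ \Longrightarrow\ \Lambda Iy-f_t(x)\in U_t .$$
Put $H=\eta^{-n/s}$ and $\kappa=1$.

Then for every $b\in[\sqrt H,H]$ there is a CNO with $Q=1$ that satisfies (1) and
$$P\le C\kappa b,\qquad W\le C\big(\kappa b+H\min\{1,T/b\}\big).\tag{2}$$
In particular, $b=\Psi(H,T)$ gives $W\le C\kappa\Psi(H,T)$. The constant $C$ is absolute in (a), and depends only on $n,m,s$ in (b). For $T=\infty$, once the listed parameters are fixed, the target enters only through $z_1$.

For finite $T$, hypothesis (a) holds for **every** sequence of continuous maps, and (b) holds for the smooth class of [5]. So Theorem 1 covers every case of Theorem 2 of [5]. For $T=\infty$, (a) holds, for example, if the spaces, coordinates, $K_t$ and $U_t$ do not depend on $t$ and the $f_t$ are equicontinuous with values in one compact set. These claims are verified in §4.3. No regularity in time is needed.

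For the lower bounds take $K_t=K$, $B_t=\mathbb R$, $I=\mathrm{id}$ and $U_t=[-\varepsilon,\varepsilon]$, with fixed coordinates. Let $\mathcal F$ be a class of real functions on $K$. Define $W^*(\varepsilon,T;p)$ to be the least $W$ such that every sequence $(f_t)_{t\le T}$ in $\mathcal F$ is approximated by a CNO of size at most $W$ with $P\le p$. The architecture may depend on the sequence. Write $W^*(\varepsilon,T)$ when $P$ is unrestricted.

We say that $\mathcal F$ *$\varepsilon$-shatters* $x^1,\dots,x^N$ if for every $\omega\in\{\pm1\}^N$ some $f\in\mathcal F$ has $\omega_if(x^i)>\varepsilon$ for all $i$.

A *recurrent circuit* has parameters $w\in\mathbb R^k$, which include its initial state. It computes
$$(z_{t+1},y_t)=G\big(w,z_t,\Pi(x_{t-M+1},\dots,x_t)\big),$$
where $G$ is an acyclic circuit with binary gates $+,-,\times$ and unary threshold gates $\mathbf 1_{>0}$. Its size is $k+n$ plus the number of gates. This includes input-driven ReLU networks, multiplicative gating and input-dependent hypernetworks.

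**Theorem 2 (lower bound).** Suppose $\mathcal F$ $\varepsilon$-shatters $N$ points. With an absolute constant $c>0$:

1. $W^*(\varepsilon,T;p)=\infty$ if $p<c\sqrt N$.
2. $W^*(\varepsilon,T;p)\ge c\min\{N,\ \sqrt{NT}+NT/p\}$. In particular, $W^*(\varepsilon,T)\ge c\Psi(N,T)$.
3. If $K=X^M$ is a set of windows, then some sequence in $\mathcal F$ is not $\varepsilon$-approximated by any recurrent circuit of size less than $c\Psi(N,T)/\sqrt M$.

Parts 1 and 2 also hold for the PReLU filters allowed in [5].

For $0<\alpha\le1$ and a compact metric space $K$, let $\mathcal H^\alpha(K)$ be the class of $f:K\to[-1,1]$ with $|f(x)-f(x')|\le d(x,x')^\alpha$.

**Theorem 3 (sharp rates).** The following hold for small $\varepsilon$. Constants may depend on the class. All constants and $o(1)$ terms are uniform in $1\le T\le\infty$.

**(a) Smooth and Hölder maps.** Let $\mathcal F=\mathcal C_d^s$ with $s>0$, and let $N=\varepsilon^{-d/s}$. The least feasible filter size is of order $\sqrt N$. For $p\ge C\sqrt N$,
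$$W^*(\varepsilon,T;p)\asymp\min\Big\{N,\ \sqrt{NT}+\frac{NT}{p}\Big\}.$$
In particular, $W^*(\varepsilon,T)\asymp\Psi(N,T)$.

**(b) Compact sets in Banach spaces.** Let $\mathcal F=\mathcal H^\alpha(K)$, where $K$ is compact in a Banach space with a normalized Schauder basis. Let $\mathcal N(r)$ be the least number of closed $r$-balls covering $K$. Let $n(r)$ be the least $n\ge1$ for which the $n$-th partial sum has error at most $r$ on $K$. With $r=\frac13(\varepsilon/2)^{1/\alpha}$ and $n=n(r)$,
$$c\,\Psi\big(\mathcal N((2\varepsilon)^{1/\alpha}),T\big)\le W^*(\varepsilon,T)\le C\big(n\log\tfrac n\varepsilon\big)^7\,\Psi\big(\mathcal N(cr/n^2),T\big).\tag{3}$$
If $n(r)=r^{-o(1)}$ and $\log\mathcal N(r)\sim a\log^q(1/r)$ with $a>0$ and $q\ge1$, then
$$W^*(\varepsilon,T)=N^{o(1)}\Psi(N,T),\qquad N=\mathcal N(\varepsilon^{1/\alpha}).$$
This covers $K=\{x\in\ell^2:|x_i|\le e^{-\rho i}\}$, the type of set in Assumption 2 of [5], with $q=2$ and $a=1/(2\rho)$.

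**(c) Polynomially fading memory.** Let $K=[-1,1]^{\mathbb N}$ be the set of pasts $\xi=(x_t,x_{t-1},\dots)$, with metric $d(\xi,\xi')=\sup_{k\ge1}k^{-\rho}|\xi_k-\xi'_k|$, where $\rho>0$. For $\mathcal F=\mathcal H^1(K)$,
$$W^*(\varepsilon,T)=N^{o(1)}\Psi(N,T),\qquad \log N=\varepsilon^{-1/\rho}\sum_{j\ge1}j^{-1/\rho}\log(1+1/j).$$

**(d) Sobolev ellipsoids.** Let $K=\{x\in\ell^2:\sum_i i^{2\rho}x_i^2\le1\}$ with $\rho>0$. For $\mathcal F=\mathcal H^\alpha(K)$,
$$\log W^*(\varepsilon,T)\asymp\varepsilon^{-1/(\alpha\rho)}.$$

## 3. Three constructions

We use bit extraction [3], the Cantor-set coding of Siegelmann and Sontag [17], and the shifted grids of Kolmogorov and Ostrand [13].

### 3.1 Programs and words

A *program* has finitely many real registers and a finite list of instructions. Each instruction overwrites one register by $a$ or by $\sigma(a)$, where $a$ is an affine function of the registers. The operations $|\cdot|$, $\min$, $\max$ and the clipping function
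$$\chi(u)=\sigma(u)-\sigma(u-1)\in[0,1]$$
each cost $O(1)$ instructions.

A program may use *words* $c_0,\dots,c_{R-1}$. These occur only as constant terms of instructions of the form $\sigma(a)$.

Represent each register $u$ by the pair $(\sigma(u),\sigma(-u))$. Each instruction then becomes one ReLU layer; the result of an instruction $\sigma(a)$ is represented by $(\sigma(a),0)$. Hence a program with $r$ registers and $l$ instructions is a ReLU network with $P=O(r^2l)$. Each parameter of this network is either a fixed number or a copy of a word.

Words will lie in the Cantor set:
$$c=\sum_{k\ge0}2\beta_k(c)3^{-k-1},\qquad\beta_k(c)\in\{0,1\}.$$
We have $c\le\frac13$ if $\beta_0(c)=0$, and $c\ge\frac23$ otherwise. Therefore $\beta_0(c)=\chi(3c-1)$, and
$$S(c)=3\sigma(c)-2\sigma(3c-1)+2\sigma(3c-2)\tag{4}$$
deletes the first digit exactly.

Call a program $\Phi$ an *$(R,b)$-reader* if it uses $R$ words and, for each $t\le T$, there is an $R\times b$ array of bits with the following property. Whenever the words begin with the rows of this array, $I\Phi(\Pi x)-f_t(x)\in U_t$ for all $x\in K_t$, whatever the later digits are.

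### 3.2 The hypernetwork

**Lemma 4.** An $(R,b)$-reader with $P$ parameters is the filter of a CNO satisfying (1), with $Q=1$ and
$$W\le C\big(P+R\min(T,b)\big).$$

*Proof.* Discard unused words. The state is $z=(\theta,u)\in\mathbb R^{P+1}$, and $L$ is the projection onto $\theta$. Let $\theta(c)$ denote the reader's parameter vector when its words are $c\in[0,1]^R$.

*Case $T\le b$.* Let $c^t\in[0,1]^R$ have the rows of the $t$-th array as its digits, followed by zeros. Put $c^{T+1}=0$. The matrix $(\sigma(t-r))_{1\le t\le T,\,0\le r<T}$ is triangular with unit diagonal. So there are $a_r\in\mathbb R^R$ with
$$c^{t+1}=\sum_{r=0}^{T-1}a_r\sigma(t-r)\qquad(1\le t\le T).$$
The first hidden layer of $h$ computes the $T$ numbers $\sigma(u-r)$. At $u=t$, the second computes the nonnegative vector $(c^{t+1},t+1)$. The output layer copies each word to its positions in $\theta$ and supplies the fixed parameters as biases. Thus
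$$h(\theta(c^t),t)=(\theta(c^{t+1}),t+1),$$
with $O(RT+P)$ nonzero parameters. Take $z_1=(\theta(c^1),1)$.

*Case $T>b$.* Let the digits of $c_i$ be the $i$-th rows of the arrays for $t=1,2,\dots$, concatenated, followed by zeros if $T$ is finite. Take $z_1=(\theta(c),0)$. The hypernetwork reads one copy of each word, applies $S$ to it $b$ times, and writes $(\theta(S^bc),0)$. By (4), this takes $b$ layers with three neurons per word, and $O(Rb+P)$ nonzero parameters. At time $t$ the words are $S^{(t-1)b}c_i$, and they begin with the $t$-th array. This hypernetwork does not depend on the arrays. ∎

The triangular system also interpolates arbitrary vectors $\theta_1,\dots,\theta_T$ with one hidden layer and $O(PT)$ parameters. This improves the hypernetwork bound of [5] even if its filters are left unchanged.

### 3.3 Reading one bit

**Lemma 5.** Let $1\le R'\le R$, $b'\ge1$ and $k_0\ge0$ be integers. There is a program with $O(1)$ registers and $O(R'+k_0+b')$ instructions whose output always lies in $[0,1]$ and has the following property. On input $a=ib'+k$, with integers $0\le i<R'$ and $0\le k<b'$, the output is $\beta_{k_0+k}(c_i)$.

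*Proof.* For such an input,
$$i=\sum_{r=1}^{R'-1}\chi(a-rb'+1),\qquad k=a-ib',\qquad c_i=\sum_{r=0}^{R'-1}\sigma(c_r-|i-r|).$$
The last identity uses $0\le c_r\le1$. Similarly,
$$\beta_{k_0+k}(c_i)=\sum_{q=0}^{b'-1}\sigma\big(\chi(3S^{k_0+q}c_i-1)-|k-q|\big).$$
Accumulate each sum in one register, updating the iterate of $S$ along the way. Apply $\chi$ to the result. ∎

### 3.4 Locating a point

We first record a floor routine. Let $0<\vartheta\le1$, and let $y\in[0,2^\mu)$ have fractional part at most $1-\vartheta$. Start with $r=y$ and perform
$$r\leftarrow r-2^k\chi\big(1+(r-2^k)/\vartheta\big),\qquad k=\mu-1,\dots,0.\tag{5}$$
At each step either $r\ge2^k$ or $r\le2^k-\vartheta$, so the value of $\chi$ is exactly the binary digit. At the end, $y-r=\lfloor y\rfloor$. The cost is $O(\mu)$ instructions, independently of $\vartheta$.

For $0<\tau\le1/(n+1)$, $0\le j\le n$ and $v\in\mathbb Z^n$, define the box
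$$Z_{j,v}=\{u\in\mathbb R^n:\ u+j\tau\mathbf 1-v\in[\tau/4,\,1-\tau/4]^n\}.$$
For fixed $j$, distinct boxes are at sup-distance at least $\tau/2$.

**Lemma 6.** There is a program with $O(n)$ registers that runs in stages $j=0,\dots,n$, each of length $O(n\mu)$, with the following property. On input $u\in[0,2^\mu-1]^n$, stage $j$ produces $\lambda_j\ge0$ and $v_j\in\mathbb R^n$. These satisfy $\sum_j\lambda_j=1$, and whenever $\lambda_j>0$,
$$v_j=\lfloor u+j\tau\mathbf 1\rfloor,\qquad u\in Z_{j,v_j}.$$

*Proof.* The function $\operatorname{dist}(y,\mathbb Z)$ can be computed exactly on $[0,2^\mu]$. Perform $y\leftarrow|y-2^k|$ for $k=\mu-1,\dots,0$, and then take $\min(y,1-y)$. Put
$$\zeta_j=\chi\Big(\frac4\tau\min_i\operatorname{dist}(u_i+j\tau,\mathbb Z)-1\Big),\qquad\lambda_j=\min\Big(\zeta_j,\ 1-\sum_{j'<j}\lambda_{j'}\Big).$$
The points $j\tau$ are $\tau$-separated modulo $1$. So for each coordinate $i$, at most one $j$ has $\operatorname{dist}(u_i+j\tau,\mathbb Z)<\tau/2$. There are $n$ coordinates and $n+1$ shifts, so some $\zeta_j$ equals $1$. Hence $\sum_j\lambda_j=1$.

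If $\lambda_j>0$, every coordinate of $u+j\tau\mathbf 1$ is at distance more than $\tau/4$ from $\mathbb Z$. Then (5) with $\vartheta=\tau/4$ computes its floor $v_j$, and $u\in Z_{j,v_j}$. ∎

## 4. Proof of Theorem 1

### 4.1 The general case

We prove a more flexible statement, which is also needed for Theorem 3.

**Proposition 7.** Let $A$ be affine with $A\Pi K_t\subset[0,2^{\ell+1}]^n$ for all $t\le T$, and let $0<\tau\le1/(n+1)$. Put
$$K_{t,j,v}=\{x\in K_t:A\Pi x\in Z_{j,v}\}.$$
Suppose that for each $t$ and $j$, at most $N$ of these sets are nonempty. Suppose also that each nonempty one has a value $y_{t,j,v}\in G_\ell^m$ with
$$Iy_{t,j,v}-f_t(x)\in U_t\qquad(x\in K_{t,j,v}).$$
Then the conclusion of Theorem 1 holds with $D=(n+m)\ell$, $H=D^2N$, $\kappa=D^5$ and an absolute constant.

*Proof.* **The table.** Let $\mu=\ell+2$. The index of a nonempty set lies in $\{0,\dots,2^\mu-1\}^n$. It is determined by the integer
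$$\operatorname{key}(v)=\sum_{i=1}^n2^{\mu(i-1)}v_i<2^{n\mu}.$$
Let $\nu=\lceil\log_2\min(N,2^{n\mu})\rceil$, so $\nu\le n\mu\le3D$.

For each $t$ and $j$, list the records $(\operatorname{key}(v),y_{t,j,v})$ in increasing order of key. Pad the list to length $2^\nu$ by repeating its last record, or with zeros if it is empty. Each coordinate of a value has the form
$$-2^\ell+2^{-\ell}\sum_{k=0}^{2\ell}2^k\beta_k,\qquad\beta_k\in\{0,1\}.$$
So a record has $n\mu+m(2\ell+1)\le3D$ bits. The $n+1$ lists for time $t$ occupy at most $D\cdot2N\cdot3D=6H$ bits.

Write them consecutively into $R=\lceil6H/b\rceil$ rows of length $\lceil b\rceil$. Since $b\ge\sqrt H$, Lemma 5 reads any one bit in $O(b)$ instructions. For fixed $j$ and a fixed position within a record, the address of a bit is an affine function of the record number.

**The reader.** Apply Lemma 6 to $u=A\Pi x$. After stage $j$, search list $j$ by bisection. Start from $a=0$ and perform
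$$a\leftarrow a+2^k\chi\big(\operatorname{key}(v_j)-\operatorname{key}[a+2^k]+1\big),\qquad k=\nu-1,\dots,0.$$
Here $\operatorname{key}[a]$ is the key of record number $a$, read bit by bit. Then, for each output coordinate, read the value bits $\beta_k$ of record $a$, and add
$$-2^\ell\lambda_j+2^{-\ell}\sum_{k=0}^{2\ell}2^k\sigma(\lambda_j+\beta_k-1)\tag{6}$$
to the corresponding output register.

Suppose $\lambda_j>0$. Then $x\in K_{t,j,v_j}$, so $\operatorname{key}(v_j)$ occurs in the list. All addresses are valid integers and all comparisons are exact. The search ends at the last record whose key is at most $\operatorname{key}(v_j)$, which is a record for $v_j$. For a bit $\beta$ we have $\sigma(\lambda_j+\beta-1)=\lambda_j\beta$. So (6) contributes $\lambda_jy_{t,j,v_j}$.

Suppose $\lambda_j=0$. The addresses may be invalid, but every number read lies in $[0,1]$. So (6) is exactly zero.

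The output is therefore $\sum_{j:\lambda_j>0}\lambda_jy_{t,j,v_j}$. Since $U_t$ is convex, the program is an $(R,\lceil b\rceil)$-reader.

**The size.** The program uses $O(n+m)$ registers. It reads at most $(n+1)(\nu+1)\cdot3D=O(D^3)$ bits, so its length is $O(D^3b)$. Hence $P=O(D^5b)$. Since $b\le H$, we have $R=O(H/b)$, and Lemma 4 gives (2). ∎

To deduce case (a) of Theorem 1, take $Au=u/\delta+2^\ell\mathbf 1$ and $\tau=1/(n+1)$. Since $1/(5n)<\tau/2$, the image of a cube from (H3) meets at most one box for each $j$. So at most $N$ sets $K_{t,j,v}$ are nonempty. In each of them choose a point $x'$, and choose $y$ for $x'$ by (H2). For every $x$ in the same set, (H1) gives
$$Iy-f_t(x)=\big(Iy-f_t(x')\big)+\big(f_t(x')-f_t(x)\big)\in U_t.$$
Proposition 7 applies.

### 4.2 The smooth case

Constants here depend on $n,m,s$. The $m$ components can be treated with separate words, and $A$ and $\Lambda$ cost $O(1)$ instructions. By Lemma 4 it suffices to find one program with $O(1)$ registers, $O(b)$ instructions and $O(H/b)$ words that approximates any $g\in\mathcal C_n^s$ within $\eta$, once the first $O(b)$ digits of its words are set suitably. We use multiscale quantization, as in [16].

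**Quantization.** Let $\tau=1/(n+1)$ and $J\ge1$. Fix $0\le j\le n$, and write $x^{(j)}=x+2^{-J}j\tau\mathbf 1$. For $0\le l\le J$, partition $[0,1]^n$ into cells according to the value of
$$v^l=\lfloor2^lx^{(j)}\rfloor\in\{0,\dots,2^{l+1}-1\}^n.$$
These partitions are nested. On a level-$l$ cell $Y$, use the local coordinate $\xi_l=2^lx^{(j)}-v^l\in[0,1)^n$.

For a polynomial $q$ of degree less than $s$, let $\|q\|_Y$ be its largest absolute coefficient in this coordinate. If $Y'$ is the parent of $Y$, then $\xi_{l-1}=(\xi_l+e)/2$ for some $e\in\{0,1\}^n$. Hence $\|q\|_Y\le C\|q\|_{Y'}$.

For each nonempty cell choose $x_Y\in Y$. Let $p_Y$ be the Taylor polynomial of $g$ at $x_Y$ of degree $\lceil s\rceil-1$. Taylor's theorem gives
$$|g-p_Y|\le C2^{-ls}\ \text{ on }Y,\qquad|\partial^\gamma(p_Y-p_{Y'})(x_Y)|\le C2^{-l(s-|\gamma|)}.$$
The second estimate implies $\|p_Y-p_{Y'}\|_Y\le C2^{-ls}$.

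Define recursively
$$q_Y=q_{Y'}+2^{-ls}\sum_{|\gamma|<s}a_{Y,\gamma}\,\xi_l^\gamma ,$$
with $q_{Y'}=0$ at level $0$. Choose the integers $a_{Y,\gamma}$ by rounding, so that $\|p_Y-q_Y\|_Y\le2^{-ls}$. At level $0$ we have $\|p_Y\|_Y\le C$. At later levels,
$$\|p_Y-q_{Y'}\|_Y\le\|p_Y-p_{Y'}\|_Y+C\|p_{Y'}-q_{Y'}\|_{Y'}\le C2^{-ls}.$$
Thus $|a_{Y,\gamma}|\le C$ at all levels, and $|g-q_Y|\le C_02^{-ls}$ on $Y$. The constants do not depend on $J$.

Choose the least $J\ge1$ with $C_02^{-Js}\le\eta/4$. Then $2^{Jn}=O(H)$, and consequently $J^2=O(\sqrt H)=O(b)$.

**Storage.** The level-$l$ coefficients, for all shifts $j$ together, occupy $O(2^{ln})$ bits. Store them in lexicographic order, with zeros for empty cells, so that addresses are affine in $v^l$. For a large enough $C_1$, they fit in a rectangle with
$$R_l=\big\lceil C_1(H/b)2^{-(J-l)n/2}\big\rceil\ \text{ rows},\qquad b_l=\big\lceil b\,2^{-(J-l)n/2}\big\rceil\ \text{ columns}.$$
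Place these rectangles side by side in increasing order of $l$, each starting in the first row. The whole array has $O(H/b)$ rows and $O(b+J)=O(b)$ columns.

By Lemma 5 and $H/b\le b$, reading a bit at level $l$ costs
$$O\Big(R_l+\sum_{i\le l}b_i\Big)=O\big(b\,2^{-(J-l)n/2}+J\big)$$
instructions. We read $O(1)$ bits per level, at total cost $O(b+J^2)=O(b)$.

**Evaluation.** Apply Lemma 6 to $u=2^Jx$ with $\mu=J+1$. If $\lambda_j>0$, then $v_j=v^J$, and (5) with $\vartheta=2^{-J}$ computes each $v^l=\lfloor2^{l-J}v^J\rfloor$ exactly. This gives all local coordinates and all coefficients of the cells containing $x$.

A product of bounded numbers can be computed within $\eta'$ using $O(1)$ registers and $O(\log(2/\eta'))$ instructions. This follows by polarization from Yarotsky's identity [19]
$$u^2=u-\sum_{k\ge1}4^{-k}\psi^{\circ k}(u),\qquad u\in[0,1],\quad\psi(u)=1-|2u-1|.$$
So the $O(J)$ terms of the level-$J$ polynomial $q_Y(x)$ can be evaluated with total error $\eta/4$ in $O(J\log(2J/\eta))=O(b)$ instructions.

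Clip the result to $[-1,1]$ and call it $y_j$. Whenever $\lambda_j>0$, we have $|y_j-g(x)|\le\eta/2$. Finally, compute $\sum_j\lambda_jy_j$ within $\eta/2$. The output is within $\eta$ of $g(x)$, and the total length is $O(b)$. This proves case (b). ∎

### 4.3 Verification of the hypotheses

Let $f_t$ be continuous. There is an open neighbourhood $O$ of the diagonal in $K_t^2$ on which $f_t(x')-f_t(x)\in\frac12U_t$. The compact set $K_t^2\setminus O$ is covered by the open sets $\{|\varphi_{t,i}(x-x')|>1/k\}$. A finite subcover gives (H1).

The sets $IG_\ell^m$ increase with $m$ and $\ell$, and their union is dense. Compactness of $f_t(K_t)$ gives (H2). After enlarging $\ell$, compactness of $\Pi K_t$ gives (H3).

For finitely many $t$, the parameters can be chosen in common. In the equicontinuous case described after Theorem 1, one set $O$ and one compact range serve for all $t$.

Now let $T$ be finite and consider the smooth class of [5]. There $f_t$ has a global Lipschitz extension $F_t$ whose compositions with continuous linear maps from and to Euclidean spaces are $C^k$. The partial-sum projections $\Sigma_n$ of a Schauder basis converge to the identity uniformly on compact sets. Choose $m$, and then $n$, so that
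$$\Sigma_mF_t(\Sigma_nx)-f_t(x)\in\tfrac12U_t\qquad(x\in K_t,\ t\le T).$$
The coordinates of $\Sigma_mF_t(\Sigma_nx)$ are $C^k$ functions of $\Pi x$. Rescaling their domain and range gives $A$, $\Lambda$ and $g_t$. Then (b) holds with $s=k$ for all small $\eta$.

## 5. Proof of Theorem 2

We arrange for all $NT$ test computations to share one history, so that the history is counted only once.

We use the following special case of Barone and Basu [2, Theorem 1.1].

> Let $V\subset\mathbb R^r$ be a real algebraic set of dimension $k\ge1$, defined by polynomials of degree at most $2$. Then $s\ge1$ polynomials of degree at most $d$, where $d\ge4$, take at most $C^r(sd)^k$ distinct sign vectors on $V$. The constant $C$ is absolute.

The large degree $d$ is raised only to the dimension of $V$, and not to the ambient dimension $r$.

**Lemma 8.** Let $T<\infty$. Consider a family of recurrent circuits of size at most $W$, and a fixed reference input sequence. Suppose there are $NT$ tests. The result of each test is computed by at most $p$ gates from the parameters $w$, fixed numbers, and the states $z_1,\dots,z_T$ of the reference run. The gates and fixed numbers of a test depend only on the test and on the wiring of the circuit. Then the test results take at most
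$$2^{CW(T+p+\log(2NTW))}$$
distinct sign vectors as the circuit and its parameters vary.

*Proof.* There are at most $(CW)^{CW}$ wirings. Fix one, with $k\le W$ parameters. The reference run evaluates at most $WT$ gates. Fix the outputs of its threshold gates, which can be done in at most $2^{WT}$ ways.

Following Ben-Or [4], introduce one variable for every gate value in the reference run. For an arithmetic gate impose $v=v'+v''$, $v=v'-v''$ or $v=v'v''$. For a threshold gate impose its chosen value $v=0$ or $v=1$.

These equations have degree at most $2$. They define the graph $V\subset\mathbb R^r$ of a polynomial map on $\mathbb R^k$, with $r\le2WT$. Thus $\dim V=k$. Every true reference run with the chosen threshold outputs is a point of $V$.

Now take one test, and assign values to its threshold gates in all of the at most $2^p$ possible ways. For each assignment, the arguments of these gates and the final result are polynomials on $\mathbb R^r$ of degree at most $2^p$. Over all tests this gives $s\le NT(p+1)2^p$ polynomials.

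By induction along the gates, the signs of these polynomials at a true run determine the true threshold values in every test. They therefore determine the sign of every result. The number of sign vectors is at most
$$(CW)^{CW}\cdot2^{WT}\cdot C^{2WT}(s\,2^{p+2})^W,$$
which is the stated bound. ∎

Let $x^1,\dots,x^N$ be $\varepsilon$-shattered. Test $(t,i)$ is the output at time $t$ on the window $x^i$. The maps $f_t$ can be chosen independently for different $t$. So a family that approximates every sequence in $\mathcal F$ realizes all $2^{NT}$ sign vectors. If the tests cost at most $p$ gates each, Lemma 8 gives
$$NT\le CW\big(T+p+\log(2NTW)\big).\tag{7}$$

**Part 1.** We have $\sigma(u)=u\mathbf 1_{u>0}$ and $\max(u,au)=au+\sigma(u-au)$. So a ReLU or PReLU filter with at most $p$ parameters is a circuit of size $O(p)$. At time $1$ only the filter and $\theta_1$ matter. Then (7) with $T=1$ gives
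$$N\le Cp\big(p+\log(2Np)\big).$$
Since $\log(2N)=O(\sqrt N)$, this forces $p\ge c\sqrt N$.

**Part 2.** Let $W=W^*(\varepsilon,T;p)$. We may assume $W\le N$. Put $T'=\min(T,N)$ and $p'=\min(p,W)$. By Part 1, $p'\ge c\sqrt N$.

Delete the neurons of $h$ that have no nonzero incoming weight or bias; they are identically zero. A CNO of size at most $W$ is then a recurrent circuit of size $O(W)$, with state $(z_t,\theta_t)$. This state does not depend on the input, so each test costs only the $O(p')$ gates of the filter.

Apply (7) to the first $T'$ steps. The logarithm is $O(\log(2N))=O(p')$, so
$$NT'\le CW(T'+p').$$
If $T'\ge p'$, then $W\ge cN$. Otherwise $NT'\le CWp'$, which gives both
$$W\ge c\sqrt{NT'}\qquad\text{and}\qquad W\ge cNT'/p.$$
If $T'=N$, the first inequality is $W\ge cN$. If $T'=T$, add the two inequalities. This proves Part 2.

**Part 3.** Suppose that circuits of size at most $W\le N$ approximate every sequence. Inequality (7) with $T=1$ gives $W\ge c\sqrt N$.

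Fix $x_*\in X$, and take the constant sequence $x_*$ as the reference input. For test $(t,i)$, use the input that equals $x_*$ up to time $t-M$ and has window $x^i$ at time $t$. Its state at time $\max(1,t-M+1)$ is the reference state. Its result is computed from that state by at most $MW$ gates.

Then (7), with $T'=\min(T,N)$, gives $NT'\le CW(T'+MW)$. Hence
$$W\ge c\min\{N,\sqrt{NT'/M}\}=c\,\Psi(N,T)/\sqrt M.\qquad∎$$

## 6. Proof of Theorem 3

We use two elementary facts. First, $\Psi$ is increasing in $N$, and $\Psi(aN,T)\le a\Psi(N,T)$ for $a\ge1$.

Second, let $\varepsilon<1$, and let $x^1,\dots,x^N$ have mutual distances greater than $(2\varepsilon)^{1/\alpha}$. Then $\mathcal H^\alpha(K)$ $\varepsilon$-shatters these points. Indeed, choose $\varepsilon_1\in(\varepsilon,1]$ with $2\varepsilon_1\le d(x^i,x^j)^\alpha$ for $i\ne j$. The function
$$x\mapsto\min_i\big(\omega_i\varepsilon_1+d(x,x^i)^\alpha\big),$$
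clipped to $[-1,1]$, belongs to $\mathcal H^\alpha(K)$ and equals $\omega_i\varepsilon_1$ at $x^i$.

**(a)** Let $\phi$ be a smooth bump supported in $(0,1)^d$ and equal to $1$ at the centre. For a small constant $c_0$, all functions
$$c_0k^{-s}\sum_{v\in\{0,\dots,k-1\}^d}\pm\phi(kx-v)$$
belong to $\mathcal C_d^s$. Taking $k\asymp\varepsilon^{-1/s}$ shows that at least $cN$ points are $\varepsilon$-shattered. Theorem 2 gives the lower bounds.

For the upper bound, apply Theorem 1(b) with $H=N$ and $b=\min\{p/C,\Psi(N,T)\}$. Then $P\le p$ and
$$W\le C\big(\Psi(N,T)+\min\{N,NT/b\}\big).$$
This is always $O(N)$. If $T\le N$, then $NT/b\le\sqrt{NT}+CNT/p$. Together these give the stated bound.

**(b)** A maximal set with mutual distances greater than $(2\varepsilon)^{1/\alpha}$ has at least $\mathcal N((2\varepsilon)^{1/\alpha})$ points. This gives the lower bound in (3).

For the upper bound take $\delta=r/n$. If $|\Pi x-\Pi x'|_\infty\le\delta$, then $\|x-x'\|\le2r+n\delta=3r$. Since $(3r)^\alpha=\varepsilon/2$, (H1) holds. The coordinate functionals of a normalized Schauder basis are uniformly bounded. So $\Pi$ maps a ball of radius $cr/n^2$ into a cube of side $\delta/(5n)$.

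Thus (H2) and (H3) hold with $\ell=O(\log(n/\varepsilon))$ and $\mathcal N(cr/n^2)$ cubes. Theorem 1(a) gives (3).

Under the additional assumptions, $n=\varepsilon^{-o(1)}$. Both covering numbers in (3) are then $N^{1+o(1)}$, and the prefactor is $N^{o(1)}$ because $q\ge1$.

In the example, $n(r)=O(\log(1/r))$. Use a product grid of spacing $3r$ for packing, and one of spacing $r/(2\sqrt{n(r/2)})$ for covering. Both give
$$\log\mathcal N(r)=\sum_i\log_+(e^{-\rho i}/r)+O\big(\log\tfrac1r\,\log\log\tfrac1r\big)\sim\frac{\log^2(1/r)}{2\rho}.$$

**(c)** Put $N_0(\varepsilon)=\prod_{k\ge1}\lceil k^{-\rho}/\varepsilon\rceil$. For $a>0$ we have $\log\lceil a\rceil=\sum_{j\ge1}\mathbf 1_{a>j}\log(1+1/j)$. Hence
$$\log N_0(\varepsilon)=\sum_{j\ge1}\#\{k\ge1:k<(j\varepsilon)^{-1/\rho}\}\,\log(1+1/j)\sim\log N,$$
by dominated convergence.

In coordinate $k$ there are $\lceil k^{-\rho}/\varepsilon\rceil$ points of $[-1,1]$ whose weighted mutual distances exceed $2\varepsilon$. The product of these sets is $\varepsilon$-shattered. So $W^*\ge c\Psi(N_0(\varepsilon),T)$.

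For the upper bound, put $\varepsilon'=\varepsilon-\varepsilon^2$ and $n=\lceil(\varepsilon')^{-1/\rho}\rceil$. Define
$$(A\Pi\xi)_k=\frac{k^{-\rho}(\xi_k+1)}{2\varepsilon'}\in[0,k^{-\rho}/\varepsilon'],\qquad k\le n.$$
Choose $\tau\le1/(n+1)$ so small that adding $n\tau$ to any of these $n$ right endpoints does not change its floor. For each $j$, the number of nonempty sets $K_{t,j,v}$ is then at most
$$\prod_{k\le n}\big(\lfloor k^{-\rho}/\varepsilon'\rfloor+1\big)\le N_0(\varepsilon-2\varepsilon^2)=N^{1+o(1)}.$$

Each of these sets has diameter at most $2\varepsilon'$. For $k\le n$ this follows from the side length of the box, and for $k>n$ from $k^{-\rho}\le\varepsilon'$. So the midpoint of the range of $f_t$ on the set approximates $f_t$ within $\varepsilon'$. Round this midpoint within $\varepsilon^2$, using $\ell=O(\log(1/\varepsilon))$. Proposition 7 applies with $D=N^{o(1)}$ and gives the upper bound.

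**(d)** The set $K$ contains a $k$-dimensional ball of radius $k^{-\rho}$. So $\mathcal N(k^{-\rho}/2)\ge2^k$ by volume. Taking $k\asymp\varepsilon^{-1/(\alpha\rho)}$ in (3) gives the lower bound.

For the upper bound, let $r$ be as in (b), and put $n=\lceil r^{-1/\rho}\rceil$ and $\delta=r/\sqrt n$. Then $2^{-\rho}r\le n^{-\rho}\le r$. Tails beyond coordinate $n$ have norm at most $r$, so (H1) holds.

Apply Proposition 7 with $A$, $\tau$ and the values chosen as at the end of §4.1, and with $\ell=O(\log(1/\varepsilon))$. For fixed $j$, the nonempty sets correspond to grid cubes with disjoint interiors that meet $\Pi K$. These cubes have side $\delta$ and Euclidean diameter $r$.

The ellipsoid $\Pi K$ contains the centred ball of radius $n^{-\rho}$. So all these cubes lie in $(1+2^\rho)\Pi K$. Their number is at most
$$(1+2^\rho)^n\operatorname{vol}(B_2^n)\,(n!)^{-\rho}\,(\sqrt n/r)^n\le C^n.$$
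Here we used $\operatorname{vol}(B_2^n)\le(2\pi e/n)^{n/2}$, $n!\ge(n/e)^n$ and $n^{-\rho}\le r$. Therefore $W^*\le CD^7C^n$ for every $T$, and $\log W^*=O(\varepsilon^{-1/(\alpha\rho)})$. ∎

## 7. Scope

The lower bounds are worst-case statements over time-varying sequences, with the coordinate functionals fixed in advance as in [5]. Time-invariant or otherwise structured targets can be cheaper.

As in [5, 16, 20], we count real parameters. For finite $T$, our models encode the target in $O(HT)$ digits. In the setting of Theorem 3(a) this is optimal for any method, because $2^{cNT}$ targets require distinct approximants. For the same reason, unbounded precision is unavoidable at $T=\infty$. The hypernetwork built from (4) is expanding, and we make no claim about numerical stability or training.
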